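\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}

\title{Non-vanishing of the universal $p$-adic height on anomalous Hida families}
\author{Claude}
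\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a CM extension of a totally real field $F$ with at least two places above $p$. We prove that Disegni's universal Heegner class has nonzero cyclotomic $p$-adic height on every Hida family that satisfies a residual condition of anomalous type at one nonsplit $p$-adic place. Nothing is assumed about $L$-values or ranks, and the families have no complex multiplication. Where the $p$-adic Gross--Zagier formula is available, it follows that in each weight a set of members of density one has $p$-adic analytic rank and Selmer rank equal to one.

We also prove the analogue over $F$ of the height conjecture of Mazur and Rubin, for ordinary elliptic curves of any rank with multiplicative reduction at an inert $p$-adic place of degree one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

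The N\'eron--Tate height of a non-torsion point is positive. Schneider's conjecture \cite{Sch} asks for a $p$-adic substitute for this fact. Without one, a $p$-adic Gross--Zagier formula may read $0=0$ even when the Heegner point has infinite order. The same is true of the universal formula of Disegni \cite{D}, whose arithmetic applications all start from the non-vanishing of one of its two sides.

For ordinary primes, the published results that we know are of two kinds. The first kind uses complex multiplication: see Bertrand \cite{Ber}, Rubin's appendix to \cite{AH}, Burungale--Disegni \cite{BuD}, and \cite[Theorem F]{D}. The second is \cite[Theorem G]{D}. It concerns Hida families over $\Q$ through an elliptic curve $A$ with split multiplicative reduction, and it assumes $L(A,1)\neq0$. There are also theorems asserting that at least one of two $p$-adic heights is nonzero \cite{BPS, AKS}; they do not single out the ordinary one.

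In this paper we show that over a field with a second $p$-adic place, the hypothesis on the $L$-value can be dropped. The existence of a member with multiplicative reduction can moreover be replaced by a condition modulo $p$. We do not reach all Hida families; \S\,\ref{outline} says what is left open.

\subsection{Heegner points in anticyclotomic towers}
Fix a prime $p$, a totally real field $F$, and a CM quadratic extension $E$. Let $\Gamma^-\cong\Z_p^{[F:\Q]}$ be the Galois group of the anticyclotomic $\Z_p^{[F:\Q]}$-extension of $E$. A set of finite-order characters of a free $\Z_p$-module $\Gamma$ of finite rank is \emph{thin} if it is contained in finitely many sets $\{\psi:\psi(\gamma)=\zeta\}$, with $\gamma\in\Gamma$ nontrivial.

For $F=\Q$, Mazur and Rubin \cite{MR} conjectured that the cyclotomic height of Heegner points is generically nonzero along the anticyclotomic tower. Our first result is a case of the same statement over $F$.

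\begin{theoA}\label{A}
Let $F\neq\Q$. Let $A/F$ be a modular elliptic curve with good ordinary or potentially multiplicative reduction at each place above $p$. Let $\chi_0$ be a finite-order character of $E^\times\A_F^\times\backslash\A_E^\times$. Suppose that:
\begin{itemize}
\item there is a place $v\mid p$ with $F_v=\Q_p$ and with a single place $w$ of $E$ above it, such that $A/E_w$ has split multiplicative reduction and $\chi_{0,w}=1$;
\item $L(A_E,\chi_0\psi,s)$ has root number $-1$ for the finite-order characters $\psi$ of $\Gamma^-$ that are sufficiently ramified at every place above $p$.
\end{itemize}
Then the following holds for all finite-order characters $\psi$ of $\Gamma^-$ outside a thin set. For $\chi=\chi_0\psi$, the spaces $H^1_f(E,V_pA\otimes\chi^{\pm1})$ are lines spanned by Heegner points $P_{\chi^{\pm1}}$, and the cyclotomic $p$-adic height satisfies
$$h(P_\chi,P_{\chi^{-1}})\neq0.$$
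\end{theoA}

There is no condition on the rank of $A$, on $A[p]$, or on the bad places away from $p$, and $p=2$ is allowed. For example, let $A/\Q$ have prime conductor $p$, and let $F$ be a cyclic field of odd degree $>1$ in which $p$ splits completely. Then the theorem applies, with $\chi_0=1$, to every $E$ in which some $p$-adic place of $F$ is inert.

\subsection{The universal height}
We use the setting of \cite[\S\S\,1.2--1.4]{D}. Let $\B$ be an incoherent totally definite quaternion algebra over $\A_F$, split at $p$ and containing $\A_E$. Let $\X$ be a locally distinguished Hida family for the associated group $(\mathrm G\times\mathrm H)'$.

A classical point $y\in\X$ corresponds to a representation $\Pi_y=\pi_y\otimes\chi_y$. Here $\pi_y$ is an ordinary Hilbert modular form, with central character $\omega_y$, and $\chi_y$ is a Hecke character of $E$ restricting to $\omega_y^{-1}$. The point has \emph{trivial weight} if $\pi_y$ has parallel weight two and $\chi_y$ has finite order. The $G_E$-representations $V_y=V_{\pi_y}\otimes V_{\chi_y}$ form a family $\cV$, with a filtration
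$$0\to\cV_u^+\to\cV_u\to\cV_u^-\to0$$
at each $u\mid p$. The universal Heegner classes $\cP$ and $\cP^\iota$ are functionals with values in Nekov\'a\v r's Selmer groups $\Ht^1_f(E,\cV)$ and $\Ht^1_f(E,\cV^*(1))$. We denote by $h$ the height pairing between these groups attached to $\ell:=\log_p\circ\cyc$.

We call a point $y$ \emph{non-degenerate} if $\Ht^1_f(E,V_y)$ and $\Ht^1_f(E,V_y^*(1))$ are lines, spanned by values of $\cP$ and $\cP^\iota$ at $y$, and $h$ is nonzero on them.

\subsubsection{Families with an exceptional point}
From now on $v\mid p$ is a place of $F$ that is nonsplit in $E$, and $w$ is the place above it. We view $\ell_w$ as a homomorphism on $E_w^\times$, rescaled so that its image is $\Z_p$.

A classical point $z$ is \emph{exceptional at $v$} if $V^-_{z,w}$ is the trivial character. Then $V_{z,w}$ is an extension of $L$ by $L(1)$, where $L=\Q_p(z)$. Its class
$$q_z\in H^1(E_w,L(1))=E_w^\times\hat\otimes L$$
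is well defined up to a scalar.

\begin{theoA}\label{B}
Suppose that $F$ has at least two places above $p$, and that $\X$ satisfies
\begin{itemize}
\item[$(\mathrm{exc})$] there is a classical point $z_0$ of trivial weight, exceptional at $v$, such that $\omega_{z_0,v}$ has odd order and $\ell_w(q_{z_0})\neq0$.
\end{itemize}
Then $\X$ has a dense open subset of non-degenerate points. In particular $h(\cP,\cP^\iota)\neq0$.
\end{theoA}

\subsubsection{Anomalous families}
Condition (exc) can be checked modulo $p$, hence on any one member of the family. Let $k$ be the residue field of the family. Let $\bar\rho$, $\bar V$ and $\bar\omega$ be the reductions of $V_{\pi_y}$, $V_y$ and $\omega_y$. We say that the family is \emph{anomalous at $v$} if:
\begin{enumerate}
\item[(a)] $E_w$ contains no primitive $p$-th root of unity (so $p$ is odd), $\bar\rho$ is absolutely irreducible, and $\bar\omega_v=1$;
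\item[(b)] the character $\bar V^-_w$ is trivial;
\item[(c)] the class $\bar q\in E_w^\times\otimes k$ of the extension $0\to k(1)\to\bar V_w\to k\to0$ satisfies $\ell_w(\bar q)\neq0$.
\end{enumerate}

We will also consider the Hida$^\star$ families of \cite[Appendix B]{D}. They are defined when no $p$-adic place ramifies in $E$, and on them $\chi_y$ is kept unramified at the inert $p$-adic places.

\begin{theoA}\label{C}
A Hida family or Hida$^\star$ family that is anomalous at $v$ satisfies $(\mathrm{exc})$. Hence, if $F$ has at least two places above $p$, then $h(\cP,\cP^\iota)\neq0$ on every locally distinguished Hida family that is anomalous at some place.
\end{theoA}

For instance, let $p$ be odd and let $v$ be inert with $F_v=\Q_p$. Consider a family through $(A,\chi)$, where $\chi_w=1$ and $A$ is an elliptic curve with \emph{good} reduction at $v$ and $A[p]$ absolutely irreducible. Then (b) says that $a_v(A)\equiv\pm1\pmod p$, which always holds if $p=3$. The class $\bar q$ lies in $\Z_p^\times\otimes\mathbf F_p$, so (c) just says that $A[p]$ is not split at $v$.

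\subsection{Applications}
The classical points of weight $W$ in a family lie above the twists of a fixed algebraic character by finite-order characters. We order them by the order of the latter, and densities refer to this ordering. We only consider weights that occur in the family and satisfy the balancing condition (wt) of \cite[Theorem A]{D}.

\begin{theoA}\label{Dapp}
Suppose that $F$ has at least two places above $p$.
\begin{enumerate}
\item Let $\X$ satisfy $(\mathrm{exc})$. In each weight, a set of classical points $y$ of density one has the following property: $H^1_f(E,V_y)$ is spanned by a Heegner class, and its cyclotomic height pairing is nonzero and non-degenerate.
\item Suppose that $v$ is inert in $E$ and the other $p$-adic places split. Let $\Y$ be a locally distinguished Hida$^\star$ family satisfying $(\mathrm{exc})$. Then the derivative $\mathrm d^\sharp\cL_p(\cV)$ of the $p$-adic $L$-function is nonzero on $\Y$. In each weight, a set of classical points $y\in\Y$ of density one satisfies
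$$\operatorname{ord}_{s=0}\cL_p(V_y,s)=\dim H^1_f(E,V_y)=1.$$
\end{enumerate}
\end{theoA}

Thus, on the families of part 2, the hypothesis $\cL_p'\neq0$ of \cite[Theorem A]{D} holds almost always, and the divisibility of \cite[Theorem E]{D} is not vacuous when it applies.

\subsection{Outline of the proofs}\label{outline}
At an exceptional point $z$, the group $\Ht^1_f(E,V_z)$ contains a class of local origin whose height is $\ell_w(q_z)$. If that class spans the group, then the height is nonzero near $z$. This idea comes from the proof of \cite[Theorem G]{D}, which builds on Bertolini--Darmon \cite{BD} and is close in spirit to Greenberg--Stevens \cite{GS}. Over $\Q$ the exceptional points are isolated, and one has to assume that the rest of the Selmer group vanishes.

We add two observations. First, as $v$ is nonsplit, twisting by the anticyclotomic tower at a second place $P\mid p$ does not change the local representation at $w$. The exceptional locus therefore contains a whole tower of root number $+1$. On it, theorems of Cornut--Vatsal and Nekov\'a\v r produce a point with trivial Bloch--Kato Selmer group.

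Secondly, the exceptional locus appears to be cut out by one equation more than the corresponding locus in weight space. A nonzero residual extension class forces a relation among these equations. A dimension count then shows that the locus contains classical points.

We spread out from an exceptional point in \S\,\ref{selmer}, prove the non-vanishing statements in \S\,\ref{CM}, and carry out the dimension count in \S\,\ref{anom}. The proofs are completed in \S\,\ref{final}.

\subsubsection*{What is not proved}
The universal height is expected to be nonzero on every locally distinguished Hida family, and our results fall short of this. The method needs condition (b), since it detects the height in $H^2(E_w,V_w^+)$. It gives nothing new when $F=\Q$, and it does not decide Schneider's conjecture at any prescribed non-exceptional point.

\subsection{Notation}
We write $\eta$ for the quadratic character of $E/F$, $c$ for the conjugation, and $T$ for the torus $E^\times/F^\times$ over $F$. For a set $S$ of $p$-adic places of $F$, let $\Gamma_S$ be the largest torsion-free quotient of $\Gamma^-$ unramified outside $S$. Its rank is $\sum_{u\in S}[F_u:\Q_p]$. If $u\notin S$ is nonsplit, then the image of $E_u^\times$ in $\Gamma_S$ is finite, hence trivial. We put $\Gamma_P:=\Gamma_{\{P\}}$, and we write $\Gamma^v$ for $\Gamma_S$ when $S$ consists of the $p$-adic places other than $v$. If $y$ is a classical point, $y\otimes\psi$ denotes the point $(\pi_y,\chi_y\psi)$.

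\section{Selmer sheaves and $p$-adic heights}\label{selmer}

\subsection{Recollections}
We use the following facts from \cite{D} and \cite{N1}.

\smallskip\noindent(H1) \emph{Hida theory} \cite[\S\,3.1]{D}. We have $\X=\Spec R[1/p]$ for a complete Noetherian local domain $R$. It is a finite extension of $\Lambda\cong\OO[[\Z_p^D]]$, the quotient of the weight algebra $\Z_p[[\overline T_0]]$ by a minimal prime. Here $\overline T_0$ is the group of $\Z_p$-points of the diagonal torus of $(\mathrm G\times\mathrm H)'$, modulo the closure of a group of central global units.

The classical points of trivial weight are those above the finite-order characters of $\overline T_0$, and they are dense. At classical points the eigenvariety is \'etale over weight space. The same holds for Hida$^\star$ families, after dividing $\overline T_0$ by the groups $\OO_{E,u}^\times$ for the inert $u\mid p$.

\smallskip\noindent(H2) \emph{Selmer complexes} \cite[\S\S\,3.2, 5, 6.4]{D}. There is a regular open subset $\X'\subset\X$, containing all classical points, over which $\cV$ and its filtrations are defined. Over $\X'$ the Selmer complexes of $\cV$ and $\cV^*(1)$ are perfect in degrees $[0,3]$. These complexes and the pairing $h$ commute with specialisation.

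Let $V=V_y$ with $y$ classical. Then $V$ is pure of weight $-1$, $V^*(1)\cong V^c$, and the local cohomology of $V$ away from $p$ vanishes. So $\Ht^i_f(E,V)$ is dual to $\Ht_f^{3-i}(E,V^*(1))$ \cite[\S\,6.3]{N1}. Under (wt) there is an exact sequence
\begin{equation}\label{ses}
0\to\bigoplus_{u\mid p}H^0(E_u,V_u^-)\xrightarrow{\ j\ }\Ht^1_f(E,V)\to H^1_f(E,V)\to0,
\end{equation}
whose last term is the Bloch--Kato Selmer group.

\smallskip\noindent(H3) \emph{Heegner classes} \cite[Theorem C, \S\,6.4, \S\,A.2]{D}. The functionals $\cP,\cP^\iota$ are defined over such an $\X'$. Let $y$ be a non-exceptional classical point satisfying (wt). Then the values of $\cP$ at $y$ are Heegner classes. If the Heegner functional $P_{\Pi_y}$ is nonzero, then $\cP$ is nonzero at $y$ once the tame level is small enough. The same holds for $\cP^\iota$ and $\Pi_y^\vee$.

\smallskip\noindent(H4) \emph{Local signs} \cite[\S\S\,1.2, 6.4]{D}. Let $y$ have trivial weight. At a finite place $u$ of $F$, the representation $\Pi_{y,u}$ has a nonzero $T(F_u)$-invariant functional, unless $u\mid p$ is nonsplit and exceptional. In that case $\pi_{y,u}$ is a twist of the Steinberg representation, and such a functional exists on the transfer to the division algebra.

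\begin{lemm}\label{twist}
The classical points of a Hida family are stable under twisting by finite-order characters of $\Gamma^-$. Those of a Hida$^\star$ family as in Theorem \ref{Dapp}.2 are stable under twisting by finite-order characters of $\Gamma^v$.
\end{lemm}
\begin{proof}
The twists of $y$ by all characters of the group form an irreducible subset of the relevant eigenvariety. By (H1), only one component passes through $y$.
\end{proof}

\subsection{The height at an exceptional point}
The following computation is a special case of \cite[\S\,11.4]{N1}.

\begin{lemm}\label{bock}
Let $z$ have trivial weight, and be exceptional at $v$ and at no other place. Suppose that $H^1_f(E,V_z)=0$ and $\ell_w(q_z)\neq0$. Then $\Ht^i_f(E,V_z)$ and $\Ht^i_f(E,V_z^*(1))$ are lines for $i=1,2$, and $h$ is nonzero at $z$.
\end{lemm}
\begin{proof}
Write $V=V_z$. By \eqref{ses}, $\Ht^1_f(E,V)$ is the line spanned by $j(1)$. The other dimensions follow from $V^*(1)\cong V^c$ and duality.

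By definition \cite[\S\,11.1]{N1}, $h$ is the composition of the duality pairing with the Bockstein map
$$\beta\colon\Ht^1_f(E,V)\to\Ht^2_f(E,V)$$
for the deformation of $V$ and of the $V_u^+$ by the character $1+\varepsilon\ell$. So it suffices to show that $\beta(j(1))\neq0$.

The Selmer complex maps to $\mathrm R\Gamma(E_w,V_w^+)=\mathrm R\Gamma(E_w,L(1))$, compatibly with Bockstein maps. The image of $j(1)$ is the coboundary of $1\in H^0(E_w,V_w^-)$, which is $\pm q_z$. The local Bockstein map is a nonzero multiple of the cup product with $\ell_w$. Hence the image of $\beta(j(1))$ in $H^2(E_w,L(1))=L$ is a nonzero multiple of $\ell_w(q_z)$.
\end{proof}

\subsection{Spreading out}

\begin{prop}\label{spread}
Let $z\in\X$ be as in Lemma \ref{bock}. Let $y\in\X$ be a non-exceptional classical point of trivial weight such that $P_{\Pi_y}$ and $P_{\Pi_y^\vee}$ are nonzero. Then there are open subsets $U_1\ni z$ and $U_2\ni y$ of $\X$ such that every point of $U_1\cap U_2$ is non-degenerate.
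\end{prop}
\begin{proof}
At classical points $\Ht^0_f$ vanishes by purity, and $\Ht^3_f$ vanishes by duality. We may thus shrink $\X'$, keeping all classical points, so that both Selmer complexes are locally represented by two free modules in degrees $1$ and $2$.

A section of $\Ht^1_f$ is then locally a vector in the first of these modules. Its specialisation at a point is nonzero exactly when that vector does not vanish there. So the set $U_2$ of points at which both $\cP$ and $\cP^\iota$ are nonzero is open. It contains $y$ by (H3), hence it is dense.

By Lemma \ref{bock}, on a neighbourhood $U_1$ of $z$ each Selmer complex has the form $[\OO_{U_1}\xrightarrow{d}\OO_{U_1}]$. At the points of the dense subset $U_1\cap U_2$ the first cohomology group is nonzero, so $d$ vanishes there. As $\X$ is reduced, $d=0$.

Therefore the two sheaves $\Ht^1_f$ are free of rank one on $U_1$, and their formation commutes with specialisation. The pairing $h$ is given by a function on $U_1$, which is nonzero at $z$ by Lemma \ref{bock}. We remove its zero locus from $U_1$.
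\end{proof}

\section{Toric periods and Heegner points}\label{CM}

We need the non-vanishing theorems of \cite{CV2} without their restrictions on the ramification. We deduce this version from the equidistribution theorem of \cite{CV1}. The method is that of Cornut and Vatsal; see also \cite{AN} for Heegner points.

\subsection{Equidistribution}
In this section $P$ is a $p$-adic place of $F$, and $\B'$ is a quaternion algebra over $\A_F$ with reduced norm $\nu$. We assume that $\B'$ is ramified at all infinite places, is split at $P$, and contains $\A_E$. Let $K\subset\B'^{\infty\times}$ be a small compact open subgroup.

If $\B'$ is coherent, it comes from a definite algebra $B'\supset E$, and we put $M_K:=B'^\times\backslash\B'^{\infty\times}/K$. If $\B'$ is incoherent, $M_K$ denotes the associated Shimura curve. In both cases an element $g\in\B'^{\infty\times}$ defines a CM point $[g]\in M_K$, which depends only on $E^\times gK$.

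In the coherent case, let $S_K:=M_K$ and let $\red$ be the identity. In the incoherent case, fix a place $u\neq P$ that is inert in $E$, at which $\B'$ is split and $K$ is maximal. Let $S_K$ be the set of supersingular points at $u$, and let $\red$ be reduction at a fixed place of $\overline E$ above $u$. In both cases there is a component map
$$\operatorname{comp}\colon S_K\to F_+^\times\backslash\A_F^{\infty\times}/\nu(K),\qquad \operatorname{comp}(\red[g])=\nu(g).$$

\begin{theo}[{Cornut--Vatsal \cite[Corollary 2.10 and \S\,3]{CV1}}]\label{CV}
Let $t_1,\dots,t_m\in\A_E^{\infty\times}$ be pairwise distinct modulo $E^\times F_P^\times\A_E^{P\infty\times}$. For all $g\in\B_P'^\times$ outside finitely many classes in $E^\times\backslash\B'^{\infty\times}/K$, the set
$$\{(\red[t_itg])_i\ :\ t\in\A_E^{\infty\times}\}\subset S_K^m$$
is a union of fibres of $\operatorname{comp}^m$.
\end{theo}

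\subsection{Non-vanishing}

\begin{prop}\label{nv}
Let $\pi$ be a Hilbert modular form of parallel weight two without complex multiplication. Let $\chi$ be a finite-order Hecke character of $E$ restricting to $\omega_\pi^{-1}$. Suppose that $\pi$ has a transfer $\pi'$ to $\B'^\times$, and that $\pi'_u\otimes\chi_u$ has a nonzero $T(F_u)$-invariant functional for every finite nonsplit $u\neq P$. Then for infinitely many finite-order characters $\psi$ of $\Gamma_P$:
\begin{enumerate}
\item if $\B'$ is coherent, $L(1/2,\pi_E\otimes\chi\psi)\neq0$;
\item if $\B'$ is incoherent, the Heegner functionals of $\pi'\otimes\chi\psi$ and of its contragredient are nonzero.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{A test vector.} Let $C$ be the maximal compact subgroup of $T(\A_F^{P\infty})$, and let $\widetilde C\subset\A_E^{P\infty\times}$ be its preimage. There is a nonzero $\varphi\in\pi'$ on which $\widetilde C$ acts by $\chi^{-1}$. At a nonsplit place the required vector exists by hypothesis, because $T(F_u)$ is compact. At a split place one takes a suitable character of $\OO_{F,u}^\times$, extended by zero, in the Kirillov model. At almost all places one takes the spherical vector instead. Let $K$ fix $\varphi$.

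In the coherent case $\varphi$ is a function on $M_K$. In the incoherent case we view a multiple of $\varphi$ as a morphism $M_K\to A'$, as in \cite{YZZ}. Here $A'$ is the abelian variety attached to $\pi$, with coefficients extended to contain the values of $\chi$.

We claim that for each sign $\epsilon$, there is a component $a$ with $\eta(a)=\epsilon$ on which $\varphi$ is not constant. Otherwise $\varphi+\epsilon(\eta\circ\nu)\varphi$ would be constant on every component. The two summands (in the incoherent case, their differentials) belong to $\pi'$ and $\pi'\otimes\eta$. They would then cancel, giving $\pi\cong\pi\otimes\eta$, which is excluded.

\smallskip\emph{A linear relation.} The group
$$\cG:=T(F)\backslash T(\A_F^\infty)/C$$
is isomorphic to $\Delta\times\Gamma_P$, where $\Delta$ is its finite torsion subgroup. For $g\in\B_P'^\times$, the formula $\Phi_g(t):=\chi(t)\varphi([tg])$ defines a locally constant function on $\cG$. In the incoherent case we take its values in $A'(E^{\rm ab})\otimes\Q$. The integral of $\Phi_g\psi$ is the toric period, or the Heegner point, attached to $\pi'(g)\varphi$ and $\chi\psi$.

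By the formulas of Waldspurger \cite{W} and Yuan--Zhang--Zhang \cite{YZZ}, it suffices to show that for infinitely many $\psi$ this integral is nonzero for some $g$. Suppose instead that it vanishes for all $g$ and all $\psi$ outside a finite set $\Psi$.

Let $\cG_0\subset\cG$ be the image of $T(\A_F^{P\infty})$, a countable group. It is torsion-free. Indeed, let $a\in T(\A_F^{P\infty})$ satisfy $a^n=eb$ with $e\in T(F)$ and $b\in C$. Looking at the place $P$ gives $e=1$. Since $T(\A_F^{P\infty})/C$ is torsion-free, $a\in C$.

Choose $\gamma\in\Gamma_P$ that is killed by every $\psi\in\Psi$ and does not lie in $\Delta\cG_0$. Then the elements $\delta$ and $\gamma\delta$, for $\delta\in\Delta$, are pairwise distinct modulo $\cG_0$. By Fourier inversion on $\Gamma_P$, the function $t\mapsto\sum_{\delta\in\Delta}\Phi_g(\delta t)$ is invariant under $\gamma$. Lift the elements $\delta$, $\gamma\delta$ to id\`eles $t_1=1,t_2,\dots,t_m$. These satisfy the hypothesis of Theorem \ref{CV}, and there are roots of unity $\zeta_i=\pm\chi(t_i)$ with
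\begin{equation}\label{rel}
\varphi([tg])+\sum_{i=2}^m\zeta_i\,\varphi([t_itg])=0\qquad\text{for all }t\in\A_E^{\infty\times},\ g\in\B_P'^\times.
\end{equation}

\smallskip\emph{The coherent case.} Fix $g$ as in Theorem \ref{CV}. As $t$ varies, $\nu(tg)$ runs through all components $a$ with $\eta(a)=\eta(\nu(g))$. By the theorem, we may move the first point in \eqref{rel} anywhere in its component while keeping the other points fixed. So $\varphi$ is constant on each such component, contrary to the claim above.

\smallskip\emph{The incoherent case.} Now \eqref{rel} says that its left-hand side lies in $A'(E^{\rm ab})_{\rm tors}$. This group is finite by Zarhin's theorem \cite{Z}, because $A'$ has no factor with complex multiplication. Let $n$ be its order.

Consider the components of $M_K$ on which $\varphi$ is not constant. For almost all $u$, the reduction of $\varphi$ on them has fibres of cardinality bounded independently of $u$. By the mass formula, the number of supersingular points on each component tends to infinity with the norm of $u$. So we may choose $u$ such that $\varphi$ takes more than $n$ values on the supersingular points of each of these components.

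Fix $g$ as in Theorem \ref{CV} for this $u$. Reduce \eqref{rel} at $u$, and move the first point as before. We find that $\varphi$ takes at most $n$ values on the supersingular points of each component $a$ with $\eta(a)=\eta(\nu(g))$. This again contradicts the claim.
\end{proof}

\subsection{Vanishing of Selmer groups}

\begin{theo}[{Nekov\'a\v r \cite[Theorem A]{N2}}]\label{nek}
Let $\pi$ be a Hilbert modular form of parallel weight two without complex multiplication, and let $\chi$ be a finite-order Hecke character of $E$ restricting to $\omega_\pi^{-1}$. Suppose that there is $g\in G_F-G_E$ with $\omega_\pi(g)=1$, whose eigenvalues $\lambda_1,\lambda_2$ on $V_\pi$ satisfy $\lambda_1^2=1\neq\lambda_2^2$. Then
$$L(1/2,\pi_E\otimes\chi)\neq0\quad\Longrightarrow\quad H^1_f(E,V_\pi\otimes V_\chi)=0.$$
\end{theo}

In our situation the element $g$ can be found locally. This is why Theorems \ref{A} and \ref{B} need no hypothesis on the Galois image.

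\begin{lemm}\label{image}
Suppose that $\pi_v$ is a twist of the Steinberg representation and that $\omega_{\pi,v}$ has odd order. Then $\pi$ has no complex multiplication, and an element $g$ as in Theorem \ref{nek} exists.
\end{lemm}
\begin{proof}
A form with complex multiplication has no special local component. The semisimplification of $V_{\pi,v}$ is $\alpha\cyc\oplus\alpha$, with $\alpha^2=\omega_{\pi,v}$. As $v$ is nonsplit, there is $g_0\in G_{F_v}-G_{E_w}$ such that $\cyc(g_0)$ has infinite order. Take $g=g_0^n$, where $n$ is the order of $\omega_{\pi,v}$.
\end{proof}

\section{Exceptional points on anomalous families}\label{anom}

Let $\Y=\Spec R[1/p]$ be a Hida or Hida$^\star$ family that is anomalous at $v$, and let $\m\subset R$ be the maximal ideal. In this section we show that $\Y$ satisfies (exc).

\subsection{The exceptional ideal}
Let $\alpha^\circ\colon F_v^\times\to R^\times$ be the character giving the eigenvalues of the operators $\mathrm U_x$, and let $\chi$ be the universal character of $G_E$. Put
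$$\lambda:=(\alpha^\circ\circ N_{E_w/F_v})\cdot\chi_w\colon E_w^\times\to R^\times.$$
By \cite[\S\,3.2]{D} and conjugate self-duality, $G_{E_w}$ acts on $\cV_w^+$ by $\lambda\cyc$ and on $\cV_w^-$ by $(\lambda\circ c)^{-1}$. Condition (b) says that $\lambda\equiv1\pmod\m$. Let $I\subset\m$ be the ideal generated by the elements $\lambda(x)-1$. A classical point is exceptional at $v$ exactly when it lies on $\Spec R/I$.

Since $\bar\rho$ is absolutely irreducible, $\cV$ is generically given by a free $R$-module $M$ of rank two with a Galois action \cite{Ro}. By (a), some element of $G_{E_w}$ has distinct eigenvalues on $M/\m M$, so it splits $M$ into two free summands. One of them generically spans $\cV_w^+$. That summand is stable under $G_{E_w}$, because the quotient by it is torsion-free. We obtain an extension
$$0\to R(\lambda\cyc)\to M\to R((\lambda\circ c)^{-1})\to0.$$
Its class $e\in H^1(E_w,R(\lambda^{1+c})(1))$ reduces to $\bar q$.

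Let $N$ be the pro-$p$ completion of $E_w^\times$ if $\Y$ is a Hida family. If $\Y$ is a Hida$^\star$ family, then $\chi_w$ is unramified and so $\lambda\circ c=\lambda$; in this case let $N$ be the $c$-coinvariants of that completion. In both cases $\lambda$ and $\ell_w$ factor through $N$. By (a) we have $N\cong\Z_p^{m+1}$ for some $m$, and the image $N^\circ\subset N$ of $\OO_{E,w}^\times$ is isomorphic to $\Z_p^m$.

Clearly $I$ is generated by $m+1$ elements. The next lemma saves one.

\begin{lemm}\label{gen}
The ideal $I$ is generated by $m$ elements.
\end{lemm}
\begin{proof}
Let $J:=I/\m I$ and $R':=R/\m I$. The map $x\mapsto\lambda(x)-1$ induces a surjective $k$-linear map
$$\phi\colon N\otimes k\to J.$$
By Nakayama's lemma, it suffices to show that $\phi$ is not injective.

Consider the two exact sequences of $G_{E_w}$-modules
\begin{gather*}
0\to J(1)\to R'(1)\to(R/I)(1)\to0,\\
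0\to J(1)\to R'(\lambda^{1+c})(1)\to(R/I)(1)\to0.
\end{gather*}
Let $\partial,\partial'\colon H^1(E_w,(R/I)(1))\to H^2(E_w,J(1))=J$ be their connecting maps. In $R'$ we have $\lambda^{1+c}=1+\phi\circ(1+c)$. So $\partial'-\partial$ is reduction modulo $\m$, followed by the cup product with $\phi\circ(1+c)\in H^1(E_w,J)$.

The map $\partial$ is zero, since $H^2(E_w,J(1))=J$ injects into $H^2(E_w,R'(1))=R'$. The map $\partial'$ kills $e\bmod I$, since this class lifts to $e\bmod\m I$. By local class field theory, it follows that
$$\phi((1+c)\bar q)=0.$$
Finally, $(1+c)\bar q$ is nonzero in $N\otimes k$, because $\ell_w$ takes the value $2\ell_w(\bar q)\neq0$ on it.
\end{proof}

\subsection{The dimension count}

\begin{prop}\label{exist}
The family $\Y$ satisfies $(\mathrm{exc})$.
\end{prop}
\begin{proof}
We use the notation of (H1). For a unit $x\in\OO_{E,w}^\times$, the element $\lambda(x)^{\pm1}$ is the image in $\Lambda$ of
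$$(\operatorname{diag}(N_{E_w/F_v}x,1),x)\in\overline T_0;$$
the sign depends only on conventions. So on $N^\circ$ we may write $\lambda(x)=\zeta(x)[i(x)]$, where $\zeta$ is a character of finite order and $i\colon N^\circ\to\Z_p^D$ is a homomorphism.

The map $i$ is injective. To see this, consider the map $(\operatorname{diag}(a,d),t)\mapsto(a_v/d_v,t_w)$. It sends $\overline T_0$ to a quotient of $\OO_{F,v}^\times\times\OO_{E,w}^\times/\OO_{F,v}^\times$ by a finite group, and $x\mapsto(N_{E_w/F_v}x,x)$ has finite kernel as a map to that group. In the Hida$^\star$ case we use the first factor alone; the norm is injective on $N^\circ$ there.

Let $I_0\subset\Lambda$ be generated by the $\lambda(x)-1$ with $x\in N^\circ$. After enlarging $\OO$ and twisting by a finite-order character, $\Lambda/I_0$ becomes $\OO[[\Z_p^D/i(N^\circ)]]$. Hence every irreducible component of $\Spec\Lambda/I_0$ has dimension $D+1-m$, and contains a point of characteristic zero given by a finite-order character.

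By Lemma \ref{gen} and Krull's theorem,
$$\dim R/I\geq\dim R-m=D+1-m.$$
As $R/I$ is finite over $\Lambda/I_0$, the image of its spectrum contains a whole component of $\Spec\Lambda/I_0$. So $\Spec R/I$ has a point $z_0$ above a finite-order character of $\overline T_0$. This is a classical point of trivial weight, and it is exceptional at $v$.

The character $\omega_{z_0,v}$ has finite order and trivial reduction, so its order is a power of the odd prime $p$. The class $q_{z_0}$ is the specialisation of $e$. It reduces to $\bar q$, so $\ell_w(q_{z_0})$ is a unit.
\end{proof}

\section{Proofs of the main theorems}\label{final}

\subsection{Two twists}
All of the theorems follow from the next proposition, by restricting to a suitable irreducible family.

\begin{prop}\label{master}
Let $\X$ and $z_0$ be as in Theorem \ref{B}. Let $y_0\in\X$ be a classical point of trivial weight, without complex multiplication and not exceptional at $v$. Then there are finite-order characters $\psi,\psi'$ of $\Gamma^v$ and open subsets
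$$U_1\ni z_0\otimes\psi,\qquad U_2\ni y_0\otimes\psi'$$
of $\X$ such that every point of $U_1\cap U_2$ is non-degenerate.
\end{prop}
\begin{proof}
Fix a place $P\mid p$ different from $v$. Twisting by a character of $\Gamma^v$ keeps us in $\X$ by Lemma \ref{twist}. It changes neither the Hilbert modular form nor the local representation at $w$.

After a first twist, we may assume that $V^-_{z_0,u}$ and $V^-_{y_0,u}$ are ramified at all $p$-adic places $u$ of $E$ not above $v$ or $P$. A further twist by a character of $\Gamma_P$ is then not exceptional at those places. It is exceptional at $P$ for only finitely many characters, since each inertia group above $P$ has open image in $\Gamma_P$.

Let $\B'$ be obtained from $\B$ by changing the invariant at $v$; it is coherent. By (H4) and Lemma \ref{image}, Proposition \ref{nv}.1 applies to $z_0$ and $\B'$. It gives a twist $z$ of $z_0$ that is exceptional only at $v$ and has nonzero central $L$-value. By Theorem \ref{nek} and Lemma \ref{image}, $H^1_f(E,V_z)=0$. Since $q_z=q_{z_0}$, the point $z$ satisfies the hypotheses of Lemma \ref{bock}.

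By (H4), Proposition \ref{nv}.2 applies to $y_0$ and $\B$. It gives a non-exceptional twist $y$ of $y_0$ such that both $\Pi_y$ and $\Pi_y^\vee$ have non-torsion Heegner points. Their Kummer classes are nonzero. We conclude by Proposition \ref{spread}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The local root numbers of $(A,\chi_0\psi)$ at the places $u\nmid p$ do not depend on $\psi$. They determine a totally definite algebra $\B$ split at $p$, which is incoherent by the hypothesis on the root number. So $z_0=(A,\chi_0)$ lies on a locally distinguished Hida family $\X$.

The point $z_0$ is exceptional at $v$, and $\omega_{z_0}=1$. The class $q_{z_0}$ is that of the Tate parameter $q\in\Q_p^\times$. Since $j(A)$ is algebraic, $q$ is transcendental \cite{BDGP}. Thus $\log_pq\neq0$, and (exc) holds.

Let $y_0$ be a twist of $z_0$ by a character of $\Gamma^-$ ramified at $v$, and apply Proposition \ref{master}. Twisting $z_0$ defines a morphism
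$$\Spec\OO_L[[\Gamma^-]][1/p]\to\X.$$
Its source is irreducible, and its image meets both $U_1$ and $U_2$. Hence there is a nonzero $f\in\OO_L[[\Gamma^-]]$ such that $z_0\otimes\psi$ is non-degenerate whenever $\psi(f)\neq0$.

The finite-order zeros of a nonzero element of an Iwasawa algebra form a thin set, by Monsky's theorem \cite{Mo} applied to its norm to $\Z_p[[\Gamma^-]]$. The exceptional twists also form a thin set. For the remaining $\psi$, the assertion follows from \eqref{ses} and (H3). \qed

\subsection{Proofs of Theorems \ref{B}, \ref{C} and \ref{Dapp}}
Let $\Y$ be either the Hida family of Theorem \ref{B}, or the Hida$^\star$ family of Theorem \ref{Dapp}.2. Let $\X$ be the Hida family containing $\Y$. We show that $\Y$ has a dense open subset of non-degenerate points.

The points of $\Y$ that are exceptional at $v$ lie in a proper closed subset, because the weight at $v$ varies. The same is true of the classical points with complex multiplication. Indeed, for such a point the trace of the $G_F$-representation is invariant under one of finitely many nontrivial quadratic twists. This is a closed condition, and it fails at $z_0$.

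Since the points of trivial weight are dense, $\Y$ contains a point $y_0$ as in Proposition \ref{master}. By Lemma \ref{twist}, $\Y$ meets both $U_1$ and $U_2$. Being irreducible, it meets $U_1\cap U_2$. This proves Theorem \ref{B}. Together with Proposition \ref{exist}, it also proves Theorem \ref{C}.

For Theorem \ref{Dapp}, remove the exceptional locus from $\Y\cap U_1\cap U_2$, and call the result $U$. The ring $R$ of $\Y$ is a domain, finite over $\Lambda$. So the image of $\Y-U$ in weight space lies in the zero locus of some nonzero $f\in\Lambda$.

Fix a weight occurring in $\Y$. The corresponding points of $\Spec\Lambda[1/p]$ form a translate of the group of finite-order characters of $\Z_p^D$. By \cite{Mo}, $f$ vanishes at only $O(p^{r(D-1)})$ of the $p^{rD}$ points coming from characters of order dividing $p^r$. The fibres of the weight map are non-empty and of bounded cardinality. Hence the classical points in $U$ have density one in that weight. Part 1 now follows from \eqref{ses} and (H3).

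In the situation of part 2, let $y\in U$ be a classical point satisfying (wt). The $p$-adic Gross--Zagier formula \cite[Theorem B and Appendix B]{D} applies to $y$. It expresses the height of any two Heegner classes as a multiple of $\cL_p'(V_y,0)$. Since $y$ is non-degenerate, $\cL_p'(V_y,0)\neq0$; and $\cL_p(V_y,0)=0$ because the root number is $-1$. Finally, $\mathrm d^\sharp\cL_p(\cV)$ specialises at $y$ to a nonzero multiple of $\cL_p'(V_y,0)$ \cite[\S\,7.1]{D}, so it is nonzero on $\Y$. \qed

\end{document}
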